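# Gibbs measures on Brownian currents at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubinelli and Lőrinczi constructed infinite-volume Gibbs measures for Brownian paths interacting through a positive definite double Itô integral. They assumed small coupling, an intrinsically ultracontractive external potential, and kernel decay $|t|^{-\beta}$ with $\beta>3$. We prove existence, uniqueness among tempered DLR measures, and local convergence in total variation for every nonnegative coupling, every confining potential, and every $\beta>2$. Existence needs only $\beta>1$. The exponent $2$ is optimal: we give a kernel decaying like $t^{-2}\log^2t$ for which uniqueness fails. The uniqueness theorem also covers the massless Pauli–Fierz kernel with Coulomb potential at every coupling.

## 1. Setting and results

### 1.1 The model

Let $\mathcal W_I^{x,y}$ be the unnormalised Brownian bridge measure in $\mathbb R^d$ on an interval $I$. Its mass is the heat kernel $\Pi_{|I|}(x,y)$. Put $\mathcal W_I=\iint\mathcal W_I^{x,y}dx\,dy$, $\mathcal F_D=\sigma(X_t:t\in D)$ and $B_R=\{|x|\le R\}$.

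The external potential $V$ is always Kato-decomposable: $V_-$ is in the Kato class and $V_+$ is locally in it. Write $\mathsf h_V=-\frac12\Delta+V$ and $E(V)=\inf\operatorname{spec}\mathsf h_V$. We call $V$ *IUC* if $e^{-t\mathsf h_V}$ is intrinsically ultracontractive.

The pair potential is a continuous positive definite kernel $W:\mathbb R\times\mathbb R^d\to\mathbb R^{d\times d}$. Scalar kernels are multiples of the identity matrix. We can write $W(t-s,x-y)=\phi(t,x)^*\phi(s,y)$, where $\phi(t,x)$ is a bounded continuous family of linear maps from $\mathbb R^d$ to a separable real Hilbert space. Define
$$J_I=\int_I\phi(t,X_t)\,dX_t,\qquad H_I=\int_IV(X_t)\,dt+\frac\lambda2\|J_I\|^2 .$$
As in [GL, BH], $\|J_I\|^2$ is the meaning of $\int_I\int_I dX_t\cdot W(t-s,X_t-X_s)\,dX_s$.

Fix $\rho\in(\frac12,1]$. For a field $\varphi(t,x)$ on $\Delta\times\mathbb R^d$ we use, as in [GL], the norm
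$$\|\varphi\|_\Delta=\max_{k\le2}\sup|\nabla_x^k\varphi|+\max_{k\le1}\sup\frac{|\nabla_x^k\varphi(t,x)-\nabla_x^k\varphi(s,x)|}{|t-s|^\rho}.$$
For a kernel $U$ and $r=0,1,\dots$, let $[U]_r$ be the supremum of $\|U\|_\Delta$ over intervals with $|\Delta|\le2$ and $\operatorname{dist}(\Delta,0)\ge r$. Our decay conditions are:

* **(W1)** $\sum_r[W]_r<\infty$.
* **(W2)** $W=W'+W''$, where $W''$ is $C^1$ and $\sum_r(1+r)\big([W']_r+[\nabla_{t,x}W'']_r\big)<\infty$.

Both hold if $[W]_r=O(r^{-\beta})$ with $\beta>2$. Both also hold for the Pauli–Fierz kernel in $d=3$,
$$W^{\rm PF}(t,x)=\int_{|k|\le k_0}\frac{e^{-|k||t|+ik\cdot x}}{2|k|}\Big(1-\frac{k\otimes k}{|k|^2}\Big)dk,$$
although it decays only like $t^{-2}$. Indeed, for $t\ne0$ its derivatives of order $j$ are $O((1+|t|)^{-2-j})$. So we may take for $W'$ a smooth localisation of $W^{\rm PF}$ to $|t|\le1$.

**Finite volume.** A boundary condition on an interval $\Lambda$, $|\Lambda|\ge1$, is a triple $\eta=(\alpha_-,\alpha_+,A)$. Here $\alpha_\pm$ are measures on $\mathbb R^d$ and $A(t,x)$ is a bounded continuous vector field. Let $\gamma_\Lambda^\eta$ be the probability measure proportional to
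$$\exp\Big(-H_\Lambda-\int_\Lambda A(t,X_t)\cdot dX_t\Big)\iint\mathcal W_\Lambda^{x,y}\,\alpha_-(dx)\,\alpha_+(dy).$$
Let $M\ge1$, and let $\zeta:[0,\infty)\to[0,\infty)$ decrease to $0$. We say $\eta$ is *of class $(M,\zeta)$* if:

* $\alpha_\pm$ are probability measures, or possibly Lebesgue measure when $V$ is IUC;
* $\alpha_\pm(B_M)\ge1/M$;
* $|A(t,x)|\le\zeta(\operatorname{dist}(t,\partial\Lambda))$.

**Infinite volume.** The size of the current on an interval $\Delta$ is
$$q_\Delta=1+\sup\Big\{\Big|\int_s^t\varphi(u,X_u)\cdot dX_u\Big|:[s,t]\subset\Delta,\ \|\varphi\|_\Delta\le1\Big\},$$
where the integrals are Itô rough integrals (see §2). With $q_j=q_{[j,j+1]}$ and $a,b\in\mathbb Z$, put
$$m_b^+=|X_b|+\sup_{r\ge1}\frac1r\sum_{j=b}^{b+r-1}q_j,\qquad m_a^-=|X_a|+\sup_{r\ge1}\frac1r\sum_{j=a-r}^{a-1}q_j .$$
A path is *tempered* if $\liminf_{b\to\infty}m_b^+$ and $\liminf_{a\to-\infty}m_a^-$ are finite. By the ergodic theorem, this holds almost surely under any stationary law for which $q_0$ is integrable. Some growth restriction is needed for uniqueness even when $\lambda=0$ [BLS, §2.1].

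The field generated by the path on a time set $D$ is
$$A_D(t,x)=\phi(t,x)^*J_D=\int_DW(t-s,x-X_s)\,dX_s .$$
For unbounded $D$ we sum over unit intervals. For tempered paths the sum converges, by (1) below.

A *tempered Gibbs measure* is a law $\mu$ on $C(\mathbb R,\mathbb R^d)$ that is carried by tempered paths and satisfies, for all $I=[a,b]$ with $a,b\in\mathbb Z$,
$$\mu|_{\mathcal F_I}\ll\mathcal W_I,\qquad \mu(\,\cdot\mid\mathcal F_{I^c})=\gamma_I^{\eta_I(X)}\ \text{ on }\mathcal F_I,\qquad \eta_I(X)=(\delta_{X_a},\delta_{X_b},\lambda A_{I^c}).$$
By (2) below, these DLR equations then hold for all bounded intervals. The kernels are those of the specification in [GL, §4.2]. The current on an interval is a function of the path there, so the lift of $\mu$ to the space of currents satisfies the DLR equations of [GL].

### 1.2 Previous results

To my knowledge, the best earlier results are the following.

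* Gubinelli and Lőrinczi [GL, Theorem 5.1] treat scalar $W$ with $[W]_r=O(r^{-\beta})$, $\beta>3$, IUC potentials, and small $|\lambda|$. They prove local weak convergence to a DLR measure. In the same regime they prove uniqueness for a class of boundary conditions, and polynomial mixing.
* Betz and Hiroshima [BH] allow every coupling, and confining or Coulomb potentials, but only for Pauli–Fierz kernels. They deduce tightness from the existence of a ground state.
* Hiroshima [H3, Theorem 7.3] uses a ground state to obtain local convergence of the whole family, for semi-relativistic Pauli–Fierz models.

The last two arguments need a Hamiltonian, so they do not apply to general $W$, and they do not give DLR uniqueness. For double *Riemann* integrals, non-perturbative results and phase transitions are known [OS, BLS]. There, bounded kernels give a uniform bound on the interaction between past and future. No such bound holds for currents.

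### 1.3 New results

Put $Z_t^V(x,y)=\int e^{-H_{[0,t]}}d\mathcal W^{x,y}_{[0,t]}$ and
$$\overline P(V)=\limsup_{t\to\infty}\frac1t\log\sup_{x,y}Z_t^V(x,y),\qquad \underline P(V)=\inf_R\liminf_{t\to\infty}\frac1t\log\inf_{x,y\in B_R}Z_t^V(x,y).$$
The *binding condition* says that penalising a ball lowers the pressure:

* **(B)** $\overline P(V+h1_{B_h})<\underline P(V)$ for some $h>0$.

**Theorem 1.** *Assume (W1). There is $\lambda_0=\lambda_0(d,\rho,W)>0$ such that the following holds whenever $\lambda\ge-\lambda_0$ and (B) is satisfied. Let $\Lambda_k=[S_k,T_k]$ with $S_k\to-\infty$ and $T_k\to\infty$. Let $\eta_k$ be boundary conditions of a fixed class $(M,\zeta)$.*

1. *A subsequence of $\gamma_{\Lambda_k}^{\eta_k}$ converges to a tempered Gibbs measure $\mu$, in total variation on $\mathcal F_I$ for every bounded $I$. Moreover, $\sup_j\mu(e^{cq_j^2}+e^{c|X_j|})<\infty$ for some $c>0$.*
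2. *If (W2) also holds, there is exactly one tempered Gibbs measure. The whole sequence converges to it. It is stationary and tail trivial, hence mixing.*

**Theorem 2.** *Assume (W1). Condition (B) holds in each of the following cases.*

* *(a) $\mathsf h_V$ has compact resolvent and $\lambda\ge-\lambda_0$. This includes all IUC potentials and all $V$ tending to $+\infty$ at infinity.*
* *(b) $E(V)$ lies below the essential spectrum of $\mathsf h_V$, and $|\lambda|$ is small.*
* *(c) $W=W^{\rm PF}$, $V=-Z/|x|$ with $Z>0$, and $\lambda\ge0$.*

The finite-volume measures of [GL] have $A=0$, with $\alpha_\pm$ either Lebesgue measure or the normalised ground state of $\mathsf h_V$. So Theorems 1 and 2(a) contain [GL, Theorem 5.1]. They remove the upper bound on $\lambda$, replace $\beta>3$ by $\beta>2$, replace IUC by compact resolvent, and strengthen the convergence.

The next theorem shows that no smaller exponent is possible.

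**Theorem 3.** *In $d=1$ there are a positive definite kernel $W$, even in each variable, with $[W]_r=O(r^{-2}\log^2r)$, and a number $\lambda_1$, with the following property. For every $\lambda\ge\lambda_1$ and all sufficiently small $\vartheta\ge0$, the model with*
$$V(x)=x^2+\cos2x+\vartheta x^4$$
*has at least two stationary tempered Gibbs measures.*

For $\vartheta>0$ this potential is IUC. We do not treat $V=0$, rates of mixing, or general kernels of order exactly $t^{-2}$ that fail (W2).

**Ideas used.** The Gaussian tail of $q_\Delta$ uses the greedy partitions of Cass, Litterer and Lyons [CLL]. The a priori bound adapts Ruelle's superstability method [R]. Uniqueness follows the principle of Bricmont, Lebowitz and Pfister [BLP], that Gibbs states at finite energy distance cannot be singular. Here that distance is only bounded in probability. Theorem 3 uses the infrared bounds of Fröhlich, Israel, Lieb and Simon [FILS].

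## 2. Estimates under Wiener measure

We use the following standard facts.

**Schrödinger semigroups** [S, BHL]. The kernel $k_t^V(x,y)=\int e^{-\int V}d\mathcal W_{[0,t]}^{x,y}$ is strictly positive and jointly continuous. The semigroup is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$, so $k_t^V\le C_Ve^{-tE(V)}$ for $t\ge1$. If $V$ is IUC, with ground state $\Psi$, then the resolvent is compact, $\Psi(x)\le Ce^{-|x|}$, and $k_t^V(x,y)\le Ce^{-tE(V)}\Psi(x)\Psi(y)$ for $t\ge1$.

**Rough paths** [FH, FV; GL, §§2–3]. Fix $p\in(2,3)$ with $\rho+1/p>1$. Write $X_{st}=X_t-X_s$, and let $\mathbb X_{st}$ be the iterated Itô integral. Then
$$\omega(s,t)=t-s+\|X\|^p_{p\text{-var};[s,t]}+\|\mathbb X\|^{p/2}_{p/2\text{-var};[s,t]}$$
is continuous and superadditive. For Brownian motion, $\omega(0,1)^{1/p}$ has Gaussian tails. The rough integral is the limit of Riemann sums of
$$\Xi_{st}=\varphi(s,X_s)X_{st}+\nabla\varphi(s,X_s)\mathbb X_{st}.$$
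For each fixed $\varphi$ it equals the Itô integral almost surely, for Brownian motion and for every bridge.

The variable $q_\Delta$ is Borel, being a supremum of continuous functions of the rough path. It depends only on the increments in $\Delta$, and it bounds the oscillation of $X$ there. For Itô integrals of continuous fields we use the pathwise versions of [K], which are valid under all bridges simultaneously.

A *cell* is an interval with length in $[1,2]$. We partition $\Lambda$ into $n=n(\Lambda)$ consecutive cells $\Delta_j$, and write
$$q_j=q_{\Delta_j},\qquad Q_\Lambda=\sum_jq_j^2,\qquad \|A\|_{2}^2=\sum_j\sup_{\Delta_j\times\mathbb R^d}|A|^2 .$$
Constants never depend on the partition. In §§4–5 we use the cells $[j,j+1]$, enlarging the two end cells when necessary.

By the definition of $q_j$, almost surely
$$\sup_{\Delta_i\times\mathbb R^d}|A_{\Delta_j}|\le[W]_{|i-j|-1}\,q_j\qquad(i\ne j).\tag{1}$$
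This holds first at rational $(t,x)$, and then everywhere by continuity.

For $I\subset\Lambda$, the vector $J_{\Lambda\setminus I}$ is fixed once we condition on the path outside $I$. Expanding the square gives
$$H_\Lambda=H_I+\lambda\int_IA_{\Lambda\setminus I}\cdot dX+(\text{a function of the path outside }I).\tag{2}$$
Hence the conditional law of $\gamma_\Lambda^\eta$ on $I$ is $\gamma_I^{\eta'}$, with field $A+\lambda A_{\Lambda\setminus I}$. Endpoints of $I$ interior to $\Lambda$ are pinned. An endpoint shared with $\Lambda$ keeps its measure $\alpha_\pm$.

**Lemma 4.** *There are $\varepsilon_0,C>0$ such that, for every cell $\Delta$ and all $x,y$,*
$$\int e^{\varepsilon_0\xi^2}d\mathcal W_\Delta^{x,y}\le C\,\Pi_{2|\Delta|}(x,y).$$
*Here $\xi=q_\Delta$, or $\xi=\|\int_\Delta f(t,X_t)dX_t\|$ for any continuous family $f$ of linear maps of norm at most $1$ into a Hilbert space.*

*Proof.* Let $\|\varphi\|_\Delta\le1$, $s\le u\le t$ and $\omega=\omega(s,t)\le1$. Taylor's formula and Chen's relation give
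$$|\Xi_{st}-\Xi_{su}-\Xi_{ut}|\le C(\omega^{3/p}+\omega^{\rho+1/p}).$$
Both exponents exceed $1$, so the sewing lemma gives $|\int_s^t\varphi\cdot dX|\le C$.

For Brownian motion, define stopping times by $t_0=0$ and $\omega(t_{k-1},t_k)=1$. The gaps $\theta_k=t_k-t_{k-1}$ are i.i.d. By scaling, $\omega(0,t)$ has the law of $t+t^{p/2}(\omega(0,1)-1)$. Thus $\mathbb P(\theta_1\le t)\le Ce^{-c/t}$, and $\mathbb Ee^{c'/\theta_1}<\infty$ for some $c'>0$.

If $t_N<1$, then $\sum_{k\le N}\theta_k^{-1}\ge N^2$. Therefore $\mathbb P(t_N<1)\le C^Ne^{-c'N^2}$. If $t_N\ge1$, then $q_{[0,1]}\le1+CN$. So $q_{[0,1]}$ has Gaussian tails.

Under $\mathcal W_\Delta^{x,y}$, the distribution of the increments on either half of $\Delta$ is dominated by Wiener measure, because $\Pi_{|\Delta|/2}\le1$. Since $q$ is subadditive, Cauchy–Schwarz gives $\int e^{2\varepsilon_0q_\Delta^2}d\mathcal W_\Delta^{x,y}\le C$ for small $\varepsilon_0$. Another application gives
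$$\int e^{\varepsilon_0q_\Delta^2}d\mathcal W_\Delta^{x,y}\le C\,\Pi_{|\Delta|}(x,y)^{1/2}\le C'\,\Pi_{2|\Delta|}(x,y).$$

For the second case let $\Delta=[0,l]$. The normalised bridge has drift $(y-x)/l-b_t/(l-t)$, where $b$ is a centred bridge. Hence
$$\xi\le\Big\|\int f\,dB\Big\|+|x-y|+\int_0^l\frac{|b_t|}{l-t}\,dt,$$
with $B$ a Brownian motion. The first term has uniformly Gaussian tails, since its bracket is bounded. So does the last, by Minkowski's inequality and $\|b_t\|_{L^k}\le C\sqrt{k(l-t)}$. Thus $\mathbb Ee^{\varepsilon_0\xi^2}\le Ce^{3\varepsilon_0|x-y|^2}$ for small $\varepsilon_0$. Multiply by $\Pi_l(x,y)$ and take $\varepsilon_0\le1/24$. ∎

**Lemma 5.** *There are $\varepsilon_1,C>0$, depending only on $d,\rho,W$, such that under every $\mathcal W_\Lambda^{x,y}$*
$$\int e^{\varepsilon_1Q_\Lambda}\le e^{Cn},\qquad\int e^{|\int_\Lambda A\cdot dX|}\le e^{Cn+C\|A\|_2^2},\qquad\int e^{\varepsilon_1\|J_\Lambda\|^2}\le e^{Cn}.$$

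*Proof.* For each cell choose $\xi_j$ as in Lemma 4, allowing its field to depend on the path in earlier cells. Fix the positions at the endpoints of the cells and integrate the bridges from right to left. Then convolve the heat kernels. This gives
$$\int e^{\varepsilon_0\sum\xi_j^2}\le C^n\,\Pi_{2|\Lambda|}(x,y)\le C^n.$$
The first bound follows.

If $a_j$ is the supremum of $|A|$ on the $j$th cell, then $|\int_{\Delta_j}A\cdot dX|=a_j\xi_j\le\varepsilon_0\xi_j^2+a_j^2/(4\varepsilon_0)$. This gives the second bound.

For the third, write
$$\|J_\Lambda\|^2=\sum_j\|J_{\Delta_j}\|^2+2\sum_j\int_{\Delta_j}\Big(\sum_{i<j}A_{\Delta_i}\Big)\cdot dX .$$
By (1), the field in the $j$th integral is bounded by $a_j=\sum_{i<j}[W]_{j-i-1}q_i$. Young's inequality gives $\sum a_j^2\le CQ_\Lambda$. Therefore $\|J_\Lambda\|^2\le C\sum_j(\xi_j^2+\xi_j'^2+q_j^2)$, for two families $\xi_j,\xi_j'$ of the above kind. Apply Hölder's inequality. ∎

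Set $\lambda_0=\varepsilon_1/4$, and assume $\lambda\ge-\lambda_0$ from now on. Hölder's inequality with exponents $2,4,4$ gives
$$\int e^{-2H_\Lambda}d\mathcal W_\Lambda^{x,y}\le(k^V_{|\Lambda|})^{1/2}(k^{6V}_{|\Lambda|})^{1/4}e^{Cn}\le e^{C'n}\chi(x)\chi(y).\tag{3}$$
Here $\chi(x)=e^{-|x|/2}$ if $V$ is IUC, and $\chi=1$ otherwise. This is where positive definiteness allows arbitrarily large $\lambda$.

We use two more instances of Hölder's inequality. For any measure, any $0<\delta<1$ and $Y\ge0$, and with $\Theta=(\int e^{-2H})^{\delta/2}$,
$$\int Ye^{-H}\le\Theta\Big(\int e^{-H}\Big)^{1-\delta}\Big(\int Y^{2/\delta}\Big)^{\delta/2},\tag{4}$$
$$\int e^{-H}\le\Theta\Big(\int e^{-H-G}\Big)^{1-\delta}\Big(\int e^{2|G|/\delta}\Big)^{\delta/2}.\tag{5}$$

Likewise, $\int e^{-\delta F}\le(\int e^{-F-G})^\delta(\int e^{2\delta|G|})^{1-\delta}$ for $\delta\le\frac12$. Take $F=\int V$ and use Lemma 5. For all sufficiently small $\delta>0$ we obtain
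$$\int e^{-\int V-|\lambda|\|J_\Lambda\|^2-\int A\cdot dX}\,d\mathcal W_\Lambda^{x,y}\ge k_{|\Lambda|}^{\delta V}(x,y)^{1/\delta}\,e^{-Cn/\delta-C\delta\|A\|_2^2}.\tag{6}$$
By (3), (6) and Lemma 5, the normalising constant of $\gamma_\Lambda^\eta$ is finite and positive for every $\eta$ of class $(M,\zeta)$.

**Lemma 6.** *Let $\eta=(\delta_x,\delta_y,A)$.*

*(a) For fixed $\Lambda$ and $R$, the map $A\mapsto\gamma_\Lambda^\eta$ is Lipschitz from the supremum norm to total variation, uniformly for $|x|,|y|,\|A\|_\infty\le R$.*

*(b) Let $\Delta_\pm$ be the end cells of $\Lambda$, and let $\Lambda^\circ$ be the nonempty interval between them. The marginal on $\Lambda^\circ$ of $e^{-H_\Lambda-\int_\Lambda A\cdot dX}\mathcal W_\Lambda^{x,y}$ is*
$$z_\eta\,e^{-H_{\Lambda^\circ}-\int_{\Lambda^\circ}A\cdot dX}\,\mathcal W_{\Lambda^\circ},$$
*where $z_\eta$ has the following property. Suppose that $x$, $y$ and the endpoint values of the path on $\Lambda^\circ$ lie in $B_R$, and that $|A+\lambda A_{\Lambda^\circ}|\le a$ on $\Delta_\pm$. Then, for every $\delta>0$,*
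$$c_{R,\delta}\,e^{-\delta a^2}\le z_\eta\le Ce^{Ca^2},$$
*with constants independent of $\Lambda$.*

*Proof.* (a) Use $|e^{-u}-e^{-v}|\le|u-v|(e^{|u|}+e^{|v|})$, Hölder's inequality, (3) and Lemma 5. The normalising constants are bounded below by (6).

(b) The factor $z_\eta$ is the integral, over the two end bridges, of
$$\exp\Big(-\int_{\Delta_-\cup\Delta_+}\big[V\,dt+(A+\lambda A_{\Lambda^\circ})\cdot dX\big]-\frac\lambda2\|J_{\Delta_-}+J_{\Delta_+}\|^2\Big).$$
With $S=\|J_{\Delta_-}\|^2+\|J_{\Delta_+}\|^2$, we have $-\lambda_0S\le\frac\lambda2\|J_{\Delta_-}+J_{\Delta_+}\|^2\le|\lambda|S$. Both resulting integrals factorise. The upper bound follows from Hölder's inequality and Lemma 5, and the lower bound from (6). ∎

## 3. Bounds uniform in the volume

Assume (B), and let $\tau_\Lambda$ be the time the path spends in $B_h$ during $\Lambda$.

**Proposition 7.** *There are $\varepsilon,\kappa>0$ and $\nu<\infty$ with the following property. For each class $(M,\zeta)$ there is $C$ such that, for all $\Lambda$, all $\eta$ of that class and all $F\ge0$,*
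$$\gamma_\Lambda^\eta\big(Fe^{2\varepsilon Q_\Lambda-h\tau_\Lambda}\big)\le Ce^{-3\kappa n}\,\mathcal N_\Lambda(F),\qquad\mathcal N_\Lambda(F):=\sup_{x,y}\Big(\int F^\nu d\mathcal W_\Lambda^{x,y}\Big)^{1/\nu}.$$

It is essential that $\varepsilon,\kappa,\nu$ do not depend on the class.

*Proof.* Choose $\overline P(V+h1_{B_h})<P_1<P_2<\underline P(V)$, and put $\kappa=(P_2-P_1)/5$. For all $t\ge1$,
$$\sup Z_t^{V+h1_{B_h}}\le Ce^{P_1t},\qquad\inf_{B_M\times B_M}Z_t^V\ge c_Me^{P_2t}.$$
For bounded $t$ these bounds follow from (3) and (6).

Let $\delta\le\frac12$, $\nu=4/\delta$ and $\varepsilon=\delta\varepsilon_1/16$. Apply (4) under $\mathcal W_\Lambda^{x,y}$, with $H=H_\Lambda+h\tau_\Lambda$ and $Y=Fe^{2\varepsilon Q_\Lambda-\int A\cdot dX}$. Split $Y^{2/\delta}$ using exponents $2,4,4$. By Lemma 5 and (3), the numerator for fixed $x,y$ is at most
$$C\,\mathcal N_\Lambda(F)\,(\chi(x)\chi(y))^{\delta/2}\exp\big((1-\delta)P_1|\Lambda|+C\delta n+C\delta^{-1}\|A\|_2^2\big).$$
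The integrals of $\chi^{\delta/2}$ against $\alpha_\pm$ are bounded by a constant depending on $\delta$.

For the denominator, restrict to $x,y\in B_M$ and apply (5) with $G=\int A\cdot dX$. This gives the lower bound
$$c_M'\exp\Big(\frac{P_2|\Lambda|-C\delta n-C\delta^{-1}\|A\|_2^2}{1-\delta}\Big).$$
Since $n\le|\Lambda|\le2n$, the ratio is at most
$$C_{M,\delta}\,\mathcal N_\Lambda(F)\exp\big(-5\kappa n+C_1\delta n+C_1\delta^{-1}\|A\|_2^2\big),$$
where $C_1$ is independent of $\delta,M,\zeta$. Fix $\delta$ with $C_1\delta\le\kappa$. Finally, $\|A\|_2^2\le2\sum_{r<n}\zeta(r)^2=o(n)$. ∎

Call a union of consecutive cells a *block*. Define
$$Y_j=\sup_{\Delta_j}|X|+\sup_{\text{blocks }I\supset\Delta_j}\frac1{n(I)}\sum_{\Delta_i\subset I}q_i .$$

We will use the following consequence of (1) and summation by parts. Suppose that, for every $r$, the first $r$ cells on each side of a block $I$ satisfy $\sum q_j\le M_1r$. Then the field generated by all these cells is bounded on $I$ by
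$$M_1\,\zeta_W(\operatorname{dist}(t,\partial I)),\qquad\zeta_W(s):=2\sum_{r\ge\max(0,\,s/2-1)}[W]_r.\tag{7}$$
By (W1), $\zeta_W$ decreases to $0$.

**Proposition 8.** *Fix a class $(M,\zeta)$ and an integer $n_0$. Let $\gamma=\gamma_\Lambda^\eta$, with $\eta$ of that class. Let $I_0\subset\Lambda$ be a block of at most $n_0$ cells, and let $F\ge0$ be $\mathcal F_{I_0}$-measurable. Then*
$$\gamma(F)\le C\,\mathcal N_{I_0}(F),\tag{8}$$
$$\gamma(Y_j>s)\le Ce^{-cs}+Ce^{-c|\Lambda|}.\tag{9}$$
*The constants are independent of $\Lambda,\eta,I_0,j$. If $\alpha_-$ is a point mass, the last term in (9) may be omitted.*

*Proof.* Put $u_j=\varepsilon q_j^2-h\tau_{\Delta_j}+\kappa$. Let $I^*$ maximise $\sum_{\Delta_j\subset I}u_j$ over blocks $I_0\subset I\subset\Lambda$, breaking ties by a fixed rule. The maximum is at least $-2hn_0$.

Call a block $I$ *shielded* if, on each side of $I$ and for every $r$, the sum of $u_j$ over the first $r$ cells is nonpositive. This event depends only on the path outside $I$. By maximality, $I^*$ is shielded.

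Suppose $I$ is shielded, and set $M_1=2h/\varepsilon$. The first $r$ cells on either side satisfy $\sum q_j\le\sum q_j^2\le M_1r$. A cell adjacent to $I$ has $u_j\le0$, so the path visits $B_h$ in that cell. Hence $|X|\le h+M_1$ at each endpoint of $I$ interior to $\Lambda$.

By (2) and (7), the conditional law on a shielded block therefore has a boundary condition of the fixed class
$$(M',\zeta')=(M+h+M_1,\ \zeta+|\lambda|M_1\zeta_W).$$
Apply Proposition 7 to these conditional laws:
$$\begin{aligned}\gamma\big(Fe^{\varepsilon Q_{I^*}+\kappa n(I^*)}\big)&\le e^{2hn_0}\sum_{I\supset I_0}\gamma\big(Fe^{2\varepsilon Q_I-h\tau_I+2\kappa n(I)};\ I\text{ shielded}\big)\\&\le C\sum_{I\supset I_0}e^{-\kappa n(I)}\mathcal N_I(F)\le C'\mathcal N_{I_0}(F).\end{aligned}\tag{10}$$
In the last step, $\mathcal N_I(F)\le\mathcal N_{I_0}(F)$ by the Markov property, and at most $n$ blocks of $n$ cells contain $I_0$. This proves (8).

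Now take $I_0=\Delta_j$ and $F=1$. The second term of $Y_j$ is at most $Q_{I^*}+M_1$. If $I^*\ne\Lambda$, or if $\alpha_-$ is a point mass, then the path lies in $B_{M'}$ at an endpoint of $I^*$. In that case the first term of $Y_j$ is at most $M'+Q_{I^*}$. By (10), $Q_{I^*}$ has exponential tails and $\gamma(I^*=\Lambda)\le Ce^{-\kappa n}$. This proves (9). ∎

Together with Lemma 4, (8) gives, for every bounded continuous field $f$,
$$\gamma(e^{cq_j^2})\le C,\qquad\gamma\Big(\Big|\int_{\Delta_j}f\cdot dX\Big|^2\Big)\le C\|f\|_\infty^2.\tag{11}$$
Let $I$ be a block containing neither end cell. Enlarge it by one cell on each side, and use (8) and $\Pi_t\le1$ for $t\ge1$. This gives
$$\gamma(D)\le C_{n(I)}\,\mathcal W_I(D)^{1/\nu},\qquad D\in\mathcal F_I.\tag{12}$$

## 4. Existence: proof of Theorem 1(1)

Write $\gamma_k=\gamma_{\Lambda_k}^{\eta_k}$, and fix an integer interval $I=[a,b]$. By (12), for large $k$ the densities of $\gamma_k$ with respect to $\mathcal W_I$ are uniformly integrable. By (9), they are asymptotically concentrated on the sets $\{|X_a|\le s\}$, which have finite $\mathcal W_I$-measure.

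The Dunford–Pettis theorem, a diagonal argument and Kolmogorov's extension theorem give a subsequence and a law $\mu$ such that $\gamma_k(F)\to\mu(F)$ for every bounded measurable local $F$. The law $\mu$ is locally absolutely continuous with respect to Wiener measure.

By truncation, (9) and (11) pass to the limit:
$$\mu(Y_j>s)\le Ce^{-cs},\qquad\mu(e^{cq_j^2})\le C.$$
Since $m_j^+\le Y_j$ and $m_{j+1}^-\le Y_j$, Fatou's lemma shows that $\mu$-almost every path is tempered.

**The DLR equations.** Let $A_k$ be the field of $\eta_k$. Let $\Gamma^{(k)}(X)$, $\Gamma_N(X)$ and $\Gamma_\infty(X)$ be the finite-volume measures on $I$, pinned at $X_a$ and $X_b$, with respective fields
$$A_k+\lambda A_{\Lambda_k\setminus I},\qquad\lambda A_{[-N,N]\setminus I},\qquad\lambda A_{I^c}.$$
On $I$, the field $A_k$ tends to $0$ uniformly. By (1) and (11), the field generated outside $[-N,N]$ has expected supremum on $I$ at most $C\sum_{r\ge N-|a|-|b|}[W]_r$. This holds under $\gamma_k$ and under $\mu$. The endpoint values and the suprema of the fields are tight. Lemma 6(a) therefore gives
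$$\lim_{N}\limsup_k\gamma_k\big(\|\Gamma^{(k)}-\Gamma_N\|_{\rm TV}\big)=0,\qquad\lim_N\mu\big(\|\Gamma_\infty-\Gamma_N\|_{\rm TV}\big)=0.\tag{13}$$

Let $F$ be bounded and $\mathcal F_I$-measurable, and let $G$ be bounded, local and $\mathcal F_{I^c}$-measurable. By (2), $\gamma_k(FG)=\gamma_k(\Gamma^{(k)}(F)G)$. The function $\Gamma_N(F)G$ is bounded and local. So (13) yields $\mu(FG)=\mu(\Gamma_\infty(F)G)$, which is the DLR equation.

**Total variation.** Take $b-a\ge3$, and restrict $\Gamma_N(X)$ to $I^\circ=[a+1,b-1]$. This defines a bounded, local, measurable function of $X$ with values in the separable space $L^1(\mathcal W_{I^\circ})$. It is a uniform limit of countably valued local functions.

By Scheffé's lemma, the $\gamma_k$-probabilities of a countable local partition converge in $\ell^1$. Hence $\int\Gamma_N\,d\gamma_k\to\int\Gamma_N\,d\mu$ in $L^1(\mathcal W_{I^\circ})$. With (13), this gives convergence in total variation on $\mathcal F_{I^\circ}$. ∎

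## 5. Uniqueness: proof of Theorem 1(2)

**Step 1. Under every tempered Gibbs measure $\mu$, the family $(m_j^\pm)_j$ is tight.**

Let $\Omega_M$ be the event that both lower limits in the definition of temperedness are less than $M$. Let $Y_j^{(r)}$ be $Y_j$ with the supremum restricted to blocks of at most $r$ cells. Fix $N>n>|j|+r$.

When they exist, choose the smallest $a\in[-N,-n]$ with $m_a^-\le M$ and the largest $b\in[n,N]$ with $m_b^+\le M$. The event that a given pair $a,b$ is chosen belongs to $\mathcal F_{[a,b]^c}$. On that event, $\eta_{[a,b]}(X)$ is of class $(M,|\lambda|M\zeta_W)$, by (7).

Apply the DLR equation and (9), and sum over $a,b$. Let $N\to\infty$ and then $r\to\infty$. This gives
$$\mu(Y_j>s)\le C_Me^{-cs}+\mu(\Omega_M^c)$$
for all $j$. Since $\mu(\Omega_M^c)\to0$, the claim follows.

**Step 2. The boundary energy is bounded in mean.**

Let $\Lambda=[a,b]$ be an integer interval with $b-a\ge3$, and put $\Lambda^\circ=[a+1,b-1]$. Call $\eta=\eta_\Lambda(X)$ *$M$-regular* if $m_a^-(X)\le M$ and $m_b^+(X)\le M$. We disregard the null set of outside paths on which rough and Itô integrals of rational translates of $W$ differ.

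We claim that if $\eta$ and $\tilde\eta$ are $M$-regular, and $A$ is the field of $\eta$, then
$$\gamma_\Lambda^{\tilde\eta}\Big(\Big|\int_{\Lambda^\circ}A\cdot dX\Big|\Big)\le C_M,\tag{14}$$
uniformly in $\Lambda$.

Write $A=A'+A''$, using rough integrals of $W'$ and $W''$ over the outside path. Let $b_i$ be the sum of the supremum of $|A'|$ and the Lipschitz constant of $A''$ on $\Delta_i\times\mathbb R^d$. A difference of two translates of $W''$ is an integral of translates of $\nabla_{t,x}W''$. So, as in (1),
$$b_i\le|\lambda|\sum_{\Delta_j\not\subset\Lambda}\big([W']_{|i-j|-1}+[\nabla_{t,x}W'']_{|i-j|-1}\big)q_j .$$
Summation by parts and (W2) give $\sum_ib_i\le C_M$. Also $\|A''\|_\infty\le C_M$, since $\sum_r[W'']_r<\infty$.

Now write $A(t,x)=A''(t,0)+f(t,x)$. Integration by parts gives
$$\Big|\int_{\Lambda^\circ}A''(t,0)\cdot dX\Big|\le C_M(|X_{a+1}|+|X_{b-1}|)+\sum_ib_i\sup_{\Delta_i}|X|.$$
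By (9), the right side has bounded expectation.

On $\Delta_i$ we have $|f(t,x)|\le b_i(1+|x|)$. On the event $\{k-1\le\sup_{\Delta_i}|X|<k\}$, the integral of $f$ over $\Delta_i$ is unchanged if $x$ is replaced by its projection onto $B_k$. Cauchy–Schwarz, (11) and (9) then give
$$\gamma_\Lambda^{\tilde\eta}\Big(\Big|\int_{\Delta_i}f\cdot dX\Big|\Big)\le C_M\,b_i\sum_{k\ge1}(1+k)e^{-ck/2}.$$
Summing over $i$ proves (14).

**Step 3. Regular boundary conditions give overlapping laws.**

Let $\gamma=\gamma_\Lambda^\eta$ and $\tilde\gamma=\gamma_\Lambda^{\tilde\eta}$, where $\eta,\tilde\eta$ are $M$-regular with fields $A,\tilde A$. By (14), (9), (1) and (11), the following variables have expectation at most $C_M$ under both laws:
$$\Big|\int_{\Lambda^\circ}A\cdot dX\Big|,\quad\Big|\int_{\Lambda^\circ}\tilde A\cdot dX\Big|,\quad|X_{a+1}|,\quad|X_{b-1}|,\quad\sup_{\Delta_\pm\times\mathbb R^d}|A_{\Lambda^\circ}|.$$
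So there is $G\in\mathcal F_{\Lambda^\circ}$, of probability at least $\frac12$ under both laws, on which they are all bounded by a constant depending only on $M$.

By Lemma 6(b), on $\mathcal F_{\Lambda^\circ}$ we have $d\gamma/d\tilde\gamma=c_*g$. Here $c_*$ is a ratio of normalising constants, and
$$g=\frac{z_\eta}{z_{\tilde\eta}}\,e^{-\int_{\Lambda^\circ}(A-\tilde A)\cdot dX}\in[K_M^{-1},K_M]\quad\text{on }G.$$
Exchanging $\eta$ and $\tilde\eta$ if necessary, assume $c_*\ge1$. Then $\gamma\ge K_M^{-1}\tilde\gamma$ on $G$. Consequently
$$\gamma(D)+\tilde\gamma(D^c)\ge\frac1{2K_M}\qquad\text{for all }D\in\mathcal F_{\Lambda^\circ}.\tag{15}$$

**Step 4. Conclusion.**

Let $\mu,\tilde\mu$ be tempered Gibbs measures. By Step 1 there is $M$ such that, for every $n$, the boundary condition $\eta_{[-n,n]}(X)$ is $M$-regular with probability at least $\frac12$ under each. Integrating (15) over two independent outside paths gives
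$$\mu(D)+\tilde\mu(D^c)\ge\frac1{8K_M}$$
for every local event $D$. By approximation this holds for every event. So no two tempered Gibbs measures are mutually singular.

Conditioning a tempered Gibbs measure on a tail event of positive probability gives another one. Hence every tempered Gibbs measure is tail trivial. In particular this is true of $\bar\mu=(\mu+\tilde\mu)/2$.

For local $D$, backward martingale convergence gives
$$\gamma_{[-n,n]}^{\eta_{[-n,n]}(X)}(D)\to\bar\mu(D)\qquad\bar\mu\text{-almost surely}.$$
Integrating against $\mu$ and against $\tilde\mu$ gives $\mu(D)=\tilde\mu(D)$.

Uniqueness and part (1) imply convergence of the whole sequence. Applying this to $[-k,k]$ and to its translates, with boundary condition $(\delta_0,\delta_0,0)$, proves stationarity. ∎

## 6. The binding condition: proof of Theorem 2

**(a)** Apply the Chapman–Kolmogorov equation with intermediate points restricted to $B_1$. This gives $k_t^{\delta V}\ge c_Re^{-Ct}$ on $B_R\times B_R$ for $t\ge1$, with $C$ independent of $R$. By (6), $\underline P(V)>-\infty$.

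By Cauchy–Schwarz and Lemma 5,
$$Z_t^{V+h1_{B_h}}\le\big(k_t^{V+h1_{B_h}}\big)^{1/2}\Big(\int e^{-\int V-\lambda\|J\|^2}\Big)^{1/2}\le e^{Ct}\big(k_t^{V+h1_{B_h}}\big)^{1/2},$$
with $C$ independent of $h$. Thus $\overline P(V+h1_{B_h})\le C-\frac12E(V+h1_{B_h})$.

Finally, $E(V+h1_{B_h})\to\infty$ as $h\to\infty$. Otherwise there would be unit vectors, bounded in the form norm of $\mathsf h_V$, that tend to $0$ in $L^2$ on every ball. This contradicts compactness of the resolvent.

**(b)** The eigenvalue $E(V)$ is simple and isolated, with a continuous, strictly positive eigenfunction $\Psi$. So $e^{tE(V)}k_t^V(x,y)\to\Psi(x)\Psi(y)$ uniformly. The spectral gap and $1_{B_1}\Psi\ne0$ give $E(V+1_{B_1})>E(V)$. This proves (B) at $\lambda=0$.

For small $\lambda\ne0$, apply (4) and (5) with $\delta=|\lambda|/\varepsilon_1$, treating $\frac\lambda2\|J\|^2$ as the perturbation. Lemma 5 gives
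$$\overline P(V+1_{B_1})\le-E(V+1_{B_1})+C|\lambda|,\qquad\underline P(V)\ge-E(V)-C|\lambda|.$$
Hence (B) persists.

**(c)** Let $\mathsf H^V$ be the spinless Pauli–Fierz Hamiltonian with charge $\sqrt\lambda$ and cutoff $k_0$. Let $\mathsf E(V)$ be the bottom of its spectrum and $\Omega$ the Fock vacuum. We use three published results.

* For $V=0$ and for Coulomb $V$, we have $\langle f\otimes\Omega,e^{-t\mathsf H^V}g\otimes\Omega\rangle=\iint f(x)Z_t^V(x,y)g(y)\,dx\,dy$ [H1; BH, §3.1].
* For Coulomb $V$ and every coupling, $\mathsf E(V)\le\mathsf E(0)+E(V)<\mathsf E(0)$, and $\mathsf H^V$ has a ground state [GLL].
* This ground state is not orthogonal to $f\otimes\Omega$ when $0\le f\ne0$ [H2; BH, §3.1].

*Upper bound.* Since $Z_2^0\le1$, we have $\|e^{-\mathsf H^0}f\otimes\Omega\|\le\|f\|_1$. Hence $Z_t^0\le e^{-(t-2)\mathsf E(0)}$ almost everywhere, for $t\ge2$. This holds everywhere because $Z_t^0$ is continuous. Indeed, writing the bridge as a centred bridge plus a linear function shows that $J$ is continuous in probability in $(x,y)$. Thus $\overline P(0)\le-\mathsf E(0)$.

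Let $U_h$ be the negative part of $V+h1_{B_h}$. Then $U_h\le Z/h+Z^2/(h|x|^2)$. By Hardy's inequality, $E(-2U_h/\delta)\to0$ as $h\to\infty$, for each fixed $\delta$. Apply (4) with $H=\frac\lambda2\|J\|^2$ and $Y=e^{\int U_h}$. Letting $h\to\infty$ and then $\delta\to0$ gives
$$\limsup_{h\to\infty}\overline P(V+h1_{B_h})\le-\mathsf E(0).$$

*Lower bound.* Let $\Lambda=[0,t+2]$, $\Lambda^\circ=[1,t+1]$ and $\mathfrak m=\iint_{B_1\times B_1}\mathcal W_{\Lambda^\circ}^{x',y'}dx'dy'$. The overlap with the ground state gives
$$\int e^{-H_{\Lambda^\circ}}d\mathfrak m\ge ce^{-t\mathsf E(V)}.$$
By (1), $|A_{\Lambda^\circ}|^2\le CQ_{\Lambda^\circ}$ on the end cells. For $x,y\in B_R$ and $0<\delta<1$, Lemma 6(b) therefore gives
$$Z_{t+2}^V(x,y)\ge c_{R,\delta}\int e^{-H_{\Lambda^\circ}-G}d\mathfrak m,\qquad G=\tfrac12\delta\varepsilon_1Q_{\Lambda^\circ}.$$
By (5), (3) and Lemma 5, $(1-\delta)\underline P(V)\ge-\mathsf E(V)-C\delta$. Thus $\underline P(V)\ge-\mathsf E(V)>-\mathsf E(0)$, and (B) follows. ∎

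## 7. A phase transition: proof of Theorem 3

**Step 1. The kernel.** Put
$$g(t)=\int_0^{1/2}e^{-u|t|}\,u\log^2u\,du,\qquad Lv=\hat g(0)v-g*v .$$
Then $g(t)=O(t^{-2}\log^2|t|)$. The operator $L$ has symbol
$$\ell(\omega)=\int_0^{1/2}\frac{2\omega^2\log^2u}{u^2+\omega^2}\,du\in[0,\hat g(0)].$$
This symbol increases with $|\omega|$, and $\ell(\omega)\ge|\omega|\log^2|\omega|$ for $|\omega|\le\frac12$. So $1/\ell$ is locally integrable.

Define
$$W(t,x)=(Le^{-|\cdot|/2})(t)\,\cos x .$$
It is Lipschitz in $t$, and $[W]_r=O(r^{-2}\log^2r)$. It is positive definite: in the real Hilbert space $L^2(\mathbb R;\mathbb C)$ we may take
$$\phi(t,x)=ie^{ix}L^{1/2}e_t,\qquad e_t(s)=e^{-(s-t)/2}1_{s\ge t}.$$

**Step 2. The specification.** Let $\sigma_t=e^{iX_t}$. Itô's formula gives $d(e^{t/2}\sigma_t)=ie^{t/2}\sigma_t\,dX_t$. Hence
$$J_{[S,T]}=L^{1/2}\big(\sigma1_{[S,T]}+\sigma_Te_T-\sigma_Se_S\big).$$
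On a fixed interval $I=[a,b]$, both $Le_T$ and $Le_S$ tend uniformly to $0$ as $T\to\infty$ and $S\to-\infty$.

Expand $\|J_{[S,T]}\|^2$, using $|\sigma|=1$, and pass to the limit by (2) and Lemma 6(a). For almost every tempered outside path, $\gamma_I^{\eta_I(X)}$ is proportional to
$$\exp\Big(-\int_IV+\frac\lambda2\iint_{\mathbb R^2\setminus(I^c)^2}g(t-s)\cos(X_t-X_s)\,dt\,ds\Big)\mathcal W_I^{X_a,X_b}.\tag{16}$$

**Step 3. Periodic measures.** For $T\ge2$, let $\mathbb P_T$ be the law on $T$-periodic paths proportional to
$$\exp\Big(-\int_0^TV-\frac\lambda2\langle\sigma,L\sigma\rangle\Big)\int\mathcal W_{[0,T]}^{x,x}dx .$$
The real inner product is now taken over one period. This law is invariant under time shifts and under $X\mapsto-X$.

For $\vartheta\in[0,1]$ we have $x^2-1\le V\le1+x^2+x^4$. Jensen's inequality gives
$$e^{\frac T2\mathbb E_TV(X_0)}\le e^{\lambda\hat g(0)T/2}\,\frac{\int k_T^{V/2}(x,x)dx}{\int k_T^V(x,x)dx}\le e^{C(1+\lambda)T}.$$
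Therefore
$$\mathbb E_T(X_0^2+\vartheta X_0^4)\le C(1+\lambda).\tag{17}$$

We next use a Bogoliubov-type argument. The shift $X\mapsto X+a$ preserves both the reference loop measure and the interaction. So $\mathbb E_Te^{-\int[V(X+a)-V(X)]}=1$. By Jensen's inequality, $a\mapsto\mathbb E_TV(X_0+a)$ is minimal at $0$, and hence $\mathbb E_TV''(X_0)\ge0$.

Now $V''=8\sin^2x-2+12\vartheta x^2$. By (17), for all $\vartheta$ small enough, depending only on $\lambda$,
$$\mathbb E_T\sin^2X_0\ge\tfrac19.\tag{18}$$

**Step 4. Reflection positivity.** Let $g_T$ be the periodisation of $g$. For periodic $v$, write $v^\pm_t=v_{\pm t}$ for $0\le t\le T/2$. For a suitable positive functional $b$,
$$e^{-\frac\lambda2\langle v,Lv\rangle}=b(v^+)\,b(v^-)\exp\Big(\lambda\int_0^{T/2}\!\!\int_0^{T/2}g_T(t+s)\operatorname{Re}\big(v_t^+\overline{v_s^-}\big)dt\,ds\Big).$$
The kernel $g_T(t+s)$ is a positive mixture of the kernels $e^{\pm u(t+s)}$. So the displayed expression is a positive definite kernel in $(v^+,v^-)$. Under the loop measure weighted by $e^{-\int V}$, the two half loops are i.i.d. given $X_0$ and $X_{T/2}$. We draw two consequences.

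*A short-time bound.* We have $\mathbb E_T[F(X^+)F(X^-)]\ge0$ for bounded real $F$. Taking $F=\sin X_t-\sin X_s$ shows that $t\mapsto\mathbb E_T[\sin X_0\sin X_t]$ is midpoint convex on $[0,T]$. Thus $D(t)=\mathbb E_T(\sin X_t-\sin X_0)^2$ is concave, with $D(0)=0$. For $t\le1$,
$$D(t)\le\lim_{k\to\infty}kD(t/k)=\mathbb E_T\int_0^t\cos^2X_s\,ds\le t.\tag{19}$$
The equality follows from $L^1$ convergence of the quadratic variation sums. This applies because, on $[0,1]$, $\mathbb P_T$ has bounded density with respect to Brownian motion with a suitable Gaussian initial law.

*An infrared bound.* Let $\mathcal Z(f)$ be the periodic partition function with $\sigma$ replaced by $\sigma+f$. Cauchy–Schwarz gives $\mathcal Z(f)^2\le\mathcal Z(f_+)\mathcal Z(f_-)$, where $f_\pm$ are the even extensions of $f^\pm$. The same holds for reflections about any point.

Consider step functions on $2k$ equal arcs, with values in a fixed finite set. Among them choose a maximiser of $\mathcal Z$ with the fewest jumps. If it had a jump, reflecting there would give two maximisers, one with fewer jumps. So it is constant. Since $L$ annihilates constants, $\mathcal Z(f)\le\mathcal Z(0)$ for all such step functions, and by density for all $f\in L^2$.

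Expanding to second order gives $\mathbb E_T\langle\sigma,Lf\rangle^2\le\lambda^{-1}\langle f,Lf\rangle$. For real $\varphi$ with mean zero, take $f=iL^{-1}\varphi$. Then
$$\mathbb E_T\Big(\int_0^T\varphi(t)\sin X_t\,dt\Big)^2\le\frac1{\lambda T}\sum_{0\ne\omega\in2\pi\mathbb Z/T}\frac{|\hat\varphi(\omega)|^2}{\ell(\omega)}.$$

Put $s_N=N^{-1}\int_0^N\sin X_t\,dt$. For $1\le N\le T$, choose $\varphi=100\cdot1_{[0,1/100]}-N^{-1}1_{[0,N]}$. Then $|\hat\varphi(\omega)|\le\min(2,400/|\omega|)$. Since $\ell$ is increasing, the sum is bounded by an integral:
$$\mathbb E_T(s_{1/100}-s_N)^2\le\frac{C_*}\lambda,\qquad C_*=\frac1\pi\int_0^\infty\frac{\min(2,400/\omega)^2}{\ell(\omega)}\,d\omega<\infty.$$

Set $\lambda_1=100\,C_*$. For $\lambda\ge\lambda_1$, this bound, (18) and (19) give
$$\|s_N\|_{L^2(\mathbb P_T)}\ge\tfrac13-\tfrac1{10}-\tfrac1{10}>\tfrac1{10}\qquad(1\le N\le T).\tag{20}$$

**Step 5. The limit.** Given the rest of the loop, the law of $\mathbb P_T$ on a fixed interval has density bounded above and below, uniformly in $T$, relative to the Feynman–Kac bridge for $V$. The endpoint values are tight by (17). So the marginals on smaller intervals are tight and uniformly integrable with respect to Wiener measure.

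As in §4, a subsequence converges on bounded local functions to a law $\mu$. This law is stationary, symmetric under $X\mapsto-X$, and locally absolutely continuous. It satisfies (17) and (20).

Since $g$ is integrable and the cosine is bounded, the periodic conditional kernels and (16) are uniformly approximated by the same local kernels. Thus $\mu$ has conditional laws (16).

Jensen's inequality gives $-\log k_1^V(x,y)\le C(1+x^2+y^2+\vartheta x^4+\vartheta y^4)$. By (16), Lemma 4 and Jensen's inequality again,
$$\varepsilon_0\,\mu(q_0^2\mid\mathcal F_{[0,1]^c})\le C_\lambda-\log k_1^V(X_0,X_1).$$
By (17), $\mu(q_0^2)<\infty$. So $\mu$ is a tempered Gibbs measure.

By the ergodic theorem, $s_\infty=\lim_Ns_N$ exists almost surely. It is shift invariant and tail measurable. Its law is symmetric, and by (20) it is not almost surely zero. Therefore $\mu(\cdot\mid s_\infty>0)$ and $\mu(\cdot\mid s_\infty<0)$ are distinct stationary tempered Gibbs measures. ∎
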